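\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{On Homeomorphically Irreducible Spanning Trees in $4$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hist is a spanning tree in which no vertex has degree two. Malkevitch conjectured in 1979 that every $4$-connected planar graph has one. We give a sufficient condition for a Hist in terms of the maximum genus of a vertex--clique incidence graph. It follows that a $4$-connected graph, planar or not, has a Hist whenever its edges can be covered by cliques of order at least three with every vertex in at most three of them. If the order of the graph is even, the tree can be chosen with all degrees odd. This proves new cases of Malkevitch's conjecture, but not the full conjecture.
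\end{abstract}

\section{Introduction}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. A \textit{Hist} (homeomorphically irreducible spanning tree) of a graph is a spanning tree with no vertex of degree two. Connectivity alone does not force a Hist. Albertson, Berman, Hutchinson and Thomassen \cite{ABHT} found $k$-connected graphs without one for every $k$, and Hoffmann-Ostenhof, Noguchi and Ozeki \cite{HNO} found cyclically $k$-edge-connected cubic graphs without one. The question is therefore what has to be added to connectivity. The best-known proposal is an analogue of Tutte's theorem on Hamilton cycles.

\begin{conj}[Malkevitch \cite{Mal}]\label{malk}
Every $4$-connected planar graph has a Hist.
\end{conj}

Hists exist in connected, locally connected graphs on at least four vertices \cite{CRS}, and in connected graphs in which every edge lies in two triangles \cite{CS}. The work closest to ours is that of Goedgebeur, Noguchi, Renders and Zamfirescu \cite{GNRZ}. They verified Conjecture \ref{malk} up to order $22$, for antiprisms, and for line graphs of cyclically $4$-edge-connected cubic graphs. Both infinite families are $4$-regular. We place them in a class which has no bound on the degrees and needs no embedding.

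A \textit{cover} of a graph $G$ is a set $\K$ of cliques of $G$, each with at least three vertices, such that every edge of $G$ lies in some member of $\K$. The cliques need not be maximal or edge-disjoint. So $G$ has a cover exactly when each of its edges lies in a triangle. Let $m(v)$ be the number of members of $\K$ containing the vertex $v$. The \textit{incidence graph} $B$ is the bipartite graph with sides $V(G)$ and $\K$ in which $v$ is joined to $K$ if $v\in K$. To avoid confusion, we speak of the \textit{nodes} of $B$.

\begin{definition}
A cover is \textit{thin} if every cycle of $B$ through a vertex $v$ with $m(v)\ge4$ also passes through a vertex $u$ with $m(u)\le2$.
\end{definition}

In particular, a cover is thin if $m(v)\le3$ for every $v$. Call a spanning tree \textit{nearly odd} if all its degrees are odd, except possibly one even degree which is at least four. Such a tree is a Hist. If its order is even, then all its degrees are odd. Our main result is the following.

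\begin{thm}\label{main}
Every $4$-connected graph with a thin cover has a nearly odd spanning tree, and hence a Hist.
\end{thm}

The proof uses a parameter from the theory of maximum genus. For a connected multigraph $X$, let $\xi(X)$ be the minimum, over all spanning trees $R$ of $X$, of the number of components of $X-E(R)$ with an odd number of edges. Xuong \cite{Xu} showed that $X$ has an orientable cellular embedding with at most two faces if and only if $\xi(X)\le1$. Pairing the edges outside a spanning tree, as we do below, is the device behind his theorem. For cubic graphs it is closely related to the induced trees of Payan and Sakarovitch \cite{PS}.

Let $B^*$ be obtained from $B$ by adding a loop at each $K\in\K$ with $|K|$ even.

\begin{thm}\label{general}
Let $G$ be a connected graph with at least four vertices and with a thin cover. If $\xi(B^*)\le1$, then $G$ has a nearly odd spanning tree.
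\end{thm}

\begin{proof}
We first unfold a subgraph of $B$ into a tree $S$. From $S$ we obtain a forest in $G$ with odd degrees, and then we join its components without changing any parity.

\medskip\noindent\textit{The tree $S$.}
Choose a spanning tree $R$ of $B^*$ such that at most one component of $B^*-E(R)$ has an odd number of edges. It is well known that the edges of a connected multigraph can be grouped into pairs with a common end, leaving one edge over if their number is odd. So the edges outside $R$ can be grouped into such pairs with at most one edge left over. \textit{Assign} both edges of each pair to a common end. If an edge is left over, assign it to its end in $\K$, and call that clique $K_0$. Every node other than $K_0$ receives an even number of edges, and every loop is assigned to its clique.

For $K\in\K$ put
\[
F(K)=\{v\in K:\ \text{the edge $vK$ is not assigned to $K$}\}.
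\]
This set is nonempty, since $R$ has an edge at $K$. Because of the loops, $|F(K)|$ is odd for every $K\ne K_0$, whereas $|F(K_0)|$ is even.

Starting from $R$, attach a new leaf to $K$ for each edge $vK$ assigned to $v$. Let $S$ be the resulting tree. We call these new leaves, and also the node $v$ itself, the \textit{copies} of $v$. The neighbours of $K$ in $S$ consist of one copy of each vertex of $F(K)$. Every vertex has an odd number of copies; call it \textit{split} if it has more than one. Distinct edges of $S$ correspond to distinct edges of $B$. Therefore
\begin{equation}\label{leaf}
\begin{gathered}
\text{if $v$ is split, then $m(v)\ge3$;}\\
\text{if moreover $m(v)=3$, then all copies of $v$ are leaves of $S$.}
\end{gathered}
\end{equation}

If $K_0$ exists, root $S$ at $K_0$. Otherwise root $S$ at a vertex $r$ which is not split. To see that $r$ exists, suppose that every vertex is split. Then every vertex is incident with an edge of $B$ outside $R$, and so lies on a cycle of $B$. Thinness and \eqref{leaf} give $m(v)=3$ for all $v$, so all copies are leaves. Thus $S$ is a star centred at a clique. But then no vertex has two copies, a contradiction.

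\medskip\noindent\textit{A forest with odd degrees.}
In the rooted tree $S$, every clique has an even number of children. Group the children of each clique into pairs arbitrarily. Let $M$ be the multigraph on $V(G)$ which has one edge $xy$ for each such pair, where $x$ and $y$ are the vertices whose copies are paired. We say that this edge \textit{belongs} to the clique in question. Its ends are distinct and adjacent in $G$. Every copy other than the root lies in exactly one pair. Hence all degrees in $M$ are odd, except that $r$, if it exists, is isolated.

Let $C$ be a cycle of $M$, possibly of length two. Each vertex of $C$ has degree at least two in $M$, and so is split. Replace each edge $xy$ of $C$ by the path $xKy$, where $K$ is the clique to which it belongs. No copy is used twice, so the result is a closed trail of $B$. Hence each vertex of $C$ lies on a cycle of $B$ all of whose nodes in $V(G)$ are split. By thinness and \eqref{leaf}, every vertex $v$ of $C$ has $m(v)=3$, and all its copies are leaves of $S$.

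Now delete edge sets of cycles from $M$, one at a time, until a forest $M'$ remains. This preserves the parity of all degrees. By the previous paragraph,
\begin{equation}\label{survive}
\text{if a pair contains a copy which has a child in $S$, then its edge lies in $M'$.}
\end{equation}

\medskip\noindent\textit{Joining the components.}
For $K\ne K_0$, let $f(K)$ be the vertex of $G$ whose copy is the parent of $K$ in $S$. We grow a tree $T$ in $G$ whose vertex set is always a union of components of $M'$.

If the root is $r$, start with the single vertex $r$. Suppose that the root is $K_0$. Then some edge $ab$ of $M'$ belongs to $K_0$. This follows from \eqref{survive} unless $S$ is a star, and in that case $M'=M$ is a perfect matching. Start with the component of $M'$ containing $ab$, and put $f(K_0)=a$.

Consider the cliques in order of their distance from the root of $S$. At the clique $K$, go through the edges $xy$ of $M'$ which belong to $K$. If the component $D$ of $M'$ containing $xy$ has not yet been added to $T$, add $D-xy$ together with the two edges $f(K)x$ and $f(K)y$. These are edges of $G$, since $K$ is a clique.

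For this step we need $f(K)\in V(T)$. That is clear if $K=K_0$ or if the parent of $K$ is the root $r$. Otherwise the parent of $K$ is a child of a clique $K'$ considered earlier. By \eqref{survive}, its pair gives an edge of $M'$ which is incident with $f(K)$ and belongs to $K'$. So $f(K)$ was in $T$ once $K'$ had been dealt with.

Each step keeps $T$ a tree. It raises the degree of $f(K)$ by two and gives the vertices of $D$ the degrees they have in $M'$. Every component of $M'$ other than $\{r\}$ has an edge, so the final tree $T$ is spanning. All its degrees are odd, except that $r$, if it exists, has positive even degree.

We are done unless $r$ has degree two. In that case its two edges $rx$ and $ry$ were added in the same step, so $xy\in E(G)$. As $G$ has at least four vertices, one of $x$ and $y$, say $x$, has degree at least three in $T$. In $T-ry+xy$ the vertex $r$ is a leaf, $x$ has even degree at least four, and all other degrees are unchanged. This tree is nearly odd.
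\end{proof}

Theorem \ref{main} is obtained by combining Theorem \ref{general} with the next proposition, which does not require thinness.

\begin{prop}\label{xi}
For every cover of a $4$-connected graph, $\xi(B^*)\le1$.
\end{prop}

\noindent\textbf{Remark:}
Theorem \ref{main} falls short of Conjecture \ref{malk} in two ways. The method makes no use of edges which lie in no triangle, and we do not know whether thinness can be omitted. Some hypothesis beyond $4$-connectivity is necessary, even for graphs of genus three \cite{GNRZ}.

\medskip
Proposition \ref{xi} is proved in Section \ref{proofsec}. Section \ref{planesec} draws the consequences for line graphs and plane graphs, and shows that the connectivity in Theorem \ref{main} cannot be lowered.

\section{Proof of Proposition \ref{xi}}\label{proofsec}

For a connected multigraph $Y$, put $\varepsilon(Y)=1$ if $|E(Y)|-|V(Y)|+1$ is odd, and $\varepsilon(Y)=0$ otherwise. We rely on Nebesk\'y's min--max formula.

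\begin{fact}[Nebesk\'y \cite{Ne}]\label{nebesky}
For every connected multigraph $X$,
\[
\xi(X)=\max_{A\subseteq E(X)}\Bigl(\sum_Y\bigl(1+\varepsilon(Y)\bigr)-|A|-1\Bigr),
\]
where $Y$ ranges over the components of $X-A$.
\end{fact}

Let $G$ be $4$-connected and let $\K$ be a cover of $G$. For a connected induced subgraph $Y$ of $B^*$, let $\partial Y$ be the set of edges with exactly one end in $Y$. Let $Z(Y)$ be the set of vertices of $G$ incident with an edge of $\partial Y$, and let $U(Y)=V(G)\cap V(Y)$. Call $Y$ \textit{small} if $U(Y)\subseteq Z(Y)$.

\begin{lemma}\label{cut}
Suppose that $|\partial Y|\le3$.
\begin{enumerate}
\item[(i)] If $Y$ is small, then $Y$ is a tree. Moreover, either $|\partial Y|=3$ or $Y$ is a single vertex of $G$.
\item[(ii)] If $Y$ is not small, then every connected induced subgraph of $B^*$ disjoint from $Y$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
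Write $Z=Z(Y)$ and $U=U(Y)$. Then $|Z|\le|\partial Y|\le3$, and every clique which is a node of $Y$ is contained in $U\cup Z$.

(i) Here each clique in $Y$ is contained in $Z$, and therefore equals $Z$. If $Y$ contains no clique, it is a single vertex of $G$. Otherwise it contains exactly one, which has order three and carries no loop. Then $Y$ is a tree and $|\partial Y|=3$.

(ii) All cliques containing a vertex of $U\setminus Z$ are nodes of $Y$. Since $\K$ is a cover, no edge of $G$ joins $U\setminus Z$ to $V(G)\setminus(U\cup Z)$. The first of these sets is nonempty and $G$ is $4$-connected, so the second is empty. Now let $Y'$ be disjoint from $Y$, and let $v\in U(Y')$. Then $v\in Z\setminus U$, so $v$ is adjacent in $B$ to a clique in $Y$. This edge lies in $\partial Y'$, and hence $v\in Z(Y')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{xi}]
Apply Fact \ref{nebesky} to $B^*$, and choose a maximizing set $A$ with as few edges as possible. If $B^*-A$ is connected, then $\xi(B^*)\le1$. So assume that it is disconnected.

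No edge of $A$ has both ends in one component $Y$ of $B^*-A$. Indeed, removing such an edge from $A$ lowers $|A|$ by one and changes $\varepsilon(Y)$ by one, so the value does not decrease. Likewise, no component is a single vertex $v$ with $m(v)=1$, since removing the edge at $v$ from $A$ leaves the value unchanged. In particular the components are induced subgraphs, and
\[
\xi(B^*)=\sum_Y w(Y)-1,\qquad\text{where } w(Y)=1+\varepsilon(Y)-\tfrac12|\partial Y|.
\]

If $|\partial Y|\ge4$, then $w(Y)\le0$. If $|\partial Y|\le3$ and $Y$ is small, then Lemma \ref{cut}(i) and the choice of $A$ give $\varepsilon(Y)=0$ and $|\partial Y|\ge2$, so again $w(Y)\le0$. By Lemma \ref{cut}(ii), at most one component is of neither kind, and it has $w(Y)\le2$. Hence $\xi(B^*)\le1$.
\end{proof}

\section{Hists in line graphs and plane graphs}\label{planesec}

We begin by extending the line graph theorem of \cite{GNRZ} from cubic graphs to graphs with arbitrary degrees other than two.

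\begin{cor}\label{line}
Let $H$ be a graph with no vertex of degree two. If its line graph is $4$-connected, then the line graph has a Hist.
\end{cor}

\begin{proof}
For each vertex of $H$ of degree at least three, take the set of edges incident with it. These sets form a cover of the line graph with $m(v)\le2$ for all $v$. Apply Theorem \ref{main}.
\end{proof}

In Corollary \ref{line} no vertex is ever split. The following consequence goes beyond line graphs and does use split vertices.

\begin{cor}\label{decomp}
Let $G$ be a $4$-connected graph whose edge set can be partitioned into triangles. Suppose that every cycle through a vertex of degree at least eight contains a vertex of degree four. Then $G$ has a Hist.
\end{cor}

\begin{proof}
The triangles of the partition form a cover with $m(v)=d_G(v)/2$. Two of them share at most one vertex, so the vertices of $G$ on a cycle of $B$ form a cycle of $G$. Hence the cover is thin.
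\end{proof}

The condition on cycles is void when the maximum degree is at most six. It also holds in every minimally $4$-connected graph, because there each cycle contains a vertex of degree four, by a theorem of Mader \cite{Mad}. For plane graphs we obtain the following cases of Conjecture \ref{malk}.

\begin{cor}\label{plane}
A $4$-connected plane graph $G$ has a Hist in each of the following cases.
\begin{enumerate}
\item[(i)] Some set of triangular faces covers all edges of $G$ and has at most three members at each vertex.
\item[(ii)] The faces of $G$ have a proper $2$-colouring in which one colour class consists of triangles, and $G$ has maximum degree at most six or is minimally $4$-connected.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) the given faces form a thin cover. In (ii) the colour class of triangles partitions $E(G)$, and Corollary \ref{decomp} applies.
\end{proof}

Case (i) includes the antiprisms and the line graphs of cyclically $4$-edge-connected plane cubic graphs, the two families treated in \cite{GNRZ}.

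Planar $4$-regular line graphs without a Hist were also given in \cite{GNRZ}. For completeness we include a short argument showing that Theorem \ref{main} fails for $3$-connected graphs. Like the obstruction in \cite{HNO}, it counts the leaves of a Hist.

\begin{prop}\label{sharp}
Let $H$ arise from a $3$-connected plane cubic graph $H_0$ on $k\ge6$ vertices by expanding every vertex to a triangle. Then the line graph $G$ of $H$ is planar and $3$-connected and has a thin cover, but it has no Hist.
\end{prop}

\begin{proof}
The graph $H$ is planar, cubic and $3$-edge-connected. So $G$ is planar and $3$-connected, and the vertices of $H$ give a cover with $m(v)=2$ for all $v$. Note that $|V(H)|=3k$ and $|V(G)|=9k/2$.

Suppose that $G$ has a Hist, and let $D$ be its set of non-leaves. Summing degrees gives $|D|\le|V(G)|/2-1$. As a set of edges of $H$, the set $D$ forms a connected subgraph whose vertex set $W$ meets every edge of $H$. Thus $|W|\le|D|+1\le9k/4$. The set $I=V(H)\setminus W$ is therefore independent, $H-I$ is connected, and $|I|\ge3k/4$.

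Each vertex of $I$ is incident with one edge inherited from $H_0$, and these edges are distinct because $I$ is independent. Each of the $k$ triangles meets $W$, so deleting these $|I|$ edges leaves $H_0$ connected. Hence $|I|\le k/2+1$. The two bounds give $k\le4$, a contradiction.
\end{proof}

The essential use of thinness is in \eqref{survive}. Without it, deleting a cycle of $M$ may remove the edge through which a later part of the tree is reached. We leave the following open; its planar case is contained in Conjecture \ref{malk}.

\begin{ques}
Does every $4$-connected graph in which each edge lies in a triangle have a Hist?
\end{ques}

\end{document}
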